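\documentclass[11pt,a4paper,leqno]{article}
\usepackage[textwidth=16cm,textheight=23cm,marginratio=1:1]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Gr}{Gr}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\hook}{\mathbin{\lrcorner}}

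\begin{document}
\title{Elementary components of Hilbert schemes of at most ten points:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ga{\l}\k{a}zka, Keneshlou and \v{S}ivic found the elementary components of the Hilbert schemes of $9$ and $10$ points, and showed that local algebras of these degrees with socle dimension $2$ are smoothable. We give a short proof of both results. Its main tools are a rank one perturbation of a multiplication matrix and a Terracini-type criterion for colliding points. The only earlier classification it uses is the irreducibility of the Hilbert scheme of few points in $\Aff^3$, and every calculation is done by hand.
\end{abstract}
\tableofcontents

\section*{Introduction}
The scheme $\Hilb_d(\Aff^N)$ parametrizes the quotients of dimension $d$ of a polynomial ring in $N$ variables. The reduced quotients are dense in one of its components, the smoothable one. At the other extreme are the \emph{elementary} components, whose points are all local algebras. Every component is assembled from elementary ones, so these are what one has to classify.

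Iarrobino and Emsalem \cite{IE} discovered an elementary component of degree $8$, with Hilbert function $(1,4,3)$, and Shafarevich \cite{Sh} found many more with Hilbert functions $(1,n,r)$. The classification for $d\le 8$ is due to Cartwright, Erman, Velasco and Viray \cite{CEVV}. For $d=9,10$ it is the main theorem of Ga{\l}\k{a}zka, Keneshlou and \v{S}ivic \cite{GKS}. We reprove the two classifications together, over an algebraically closed field $\KK$ of characteristic zero.

\begin{theorem}\label{main}
Let $2\le d\le 10$. If $d\ge 8$ and $N\ge d-4$, then $\Hilb_d(\Aff^N)$ has exactly one elementary component, the closure of the locus of local algebras with Hilbert function $(1,d-4,3)$. Otherwise it has none.

Moreover, every local algebra of degree at most $10$ and socle dimension at most $2$ is smoothable.
\end{theorem}

The proof is completed in Subsection~\ref{ss:main}. As in \cite{GKS}, algebras of embedding dimension at most $3$ are covered by \cite{DJNT}. Table~1 shows how we deform the remaining local algebras $(\cA,\nn)$, other than those with Hilbert function $(1,n,3)$, to non-local ones.

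\begin{center}\small
\begin{tabular}{ll}
algebras & method\\ \toprule
$(1,4,4)$, $(1,5,4)$ & colliding points, using the edges of the graph $K_5$\\
$(1,4,5)$ & colliding points, using the nodes of the Segre cubic\\
Gorenstein $(1,4,4,1)$ & Sylvester's pentahedron\\
all others & rank one perturbation (Lemma~\ref{ray})
\end{tabular}\\[2mm]
Table~1. The deformations used in the proof.
\end{center}

The proof in \cite{GKS} determines the components of several Hilbert function strata, builds a separate deformation for each, and in several cases computes the tangent space at an explicit point. It also relies on \cite{CEVV}, on \cite{Sh}, and on the smoothability of Gorenstein algebras of degree at most $13$ \cite{CJN}. None of this is needed here. Smoothability in socle dimension $2$, checked case by case in \cite{GKS}, follows from the classification by semicontinuity.

Our tools have precedents. Lemma~\ref{ray} is a variant of the ray degenerations of \cite[Section~5]{CJN} and \cite[Proposition~3.7]{DJNT}. The perturbation that proves it is used in \cite[Section~4.2]{GKS} for certain algebras with Hilbert function $(1,n,r,1)$. Smoothing $(1,n,r)$ algebras by contracting a set of points and checking the rank of a differential is the method of Erman and Velasco \cite{EV}; see also \cite{Zh}. Our contribution there is a dual form of the rank condition, with configurations for which it is easy to verify. To show that the components exist we use the bicanonical module of \cite{JRS}, in a calculation closely related to the obstructions of \cite{CEVV,EV} and \cite[Example~5.16]{DJOSS}.

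Section~\ref{s:pre} contains the background and Section~\ref{s:methods} the two deformation criteria. In Section~\ref{s:comp} we apply them, in order of increasing socle degree, and deduce the theorem.

\subsection*{Notation}
Algebras are commutative and finite over $\KK$, except for the polynomial and coordinate rings that we name. A family is a flat family over an irreducible variety. The letter $d$ denotes the degree of an algebra, $n$ its embedding dimension, and $N$ the dimension of an ambient affine space. Angle brackets denote linear span.

\section{Preliminaries}\label{s:pre}

\subsection{Socle and Hilbert function}
A local algebra $(\cA,\nn)$ has socle $(0:\nn)$ and Hilbert function $H(j)=\dim\nn^j/\nn^{j+1}$. Thus $n=H(1)$ and $\dim\nn^2=d-1-n$. In characteristic zero, $\nn^j/\nn^{j+1}$ is spanned by $j$-th powers.

\begin{lemma}\label{reduction}
If $H(2)\le 2$, then $\nn^2=x\nn$ for a general $x\in\nn$. In particular $H(3)\le H(2)$.
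\end{lemma}
\begin{proof}
The image of the squaring map $\nn/\nn^2\to\nn^2/\nn^3$ is an irreducible cone spanning a space of dimension at most $2$, so it is dense. Hence the differential at a general $x$, which is multiplication by $2x$, is surjective. Now apply Nakayama's lemma.
\end{proof}

\subsection{Macaulay's inverse system}
Let $R=\KK[\alpha_1,\dots,\alpha_n]$ act on $S=\KK[x_1,\dots,x_n]$ by $\alpha_i\hook f=\partial f/\partial x_i$. Minimal generators of $\nn$ give a presentation $\cA=R/I$. Its \emph{inverse system} is the module
\[
M=\{f\in S: I\hook f=0\}\cong\Hom_\KK(\cA,\KK).
\]
We use the following standard facts; see \cite{IK}. The module $M$ contains $S_{\le1}$, its annihilator is $I$, and its minimal number of generators is the socle dimension of $\cA$. Its leading forms of degree $j$ span a space of dimension $H(j)$. Moving $M$ among the submodules of $S$ of the same dimension gives a flat family of algebras.

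For a cubic form or a space of cubic forms $W$, put $\partial W=R_1\hook W$. A cubic $F$ depends essentially on $\dim\partial F$ variables, and these variables span $R_2\hook F$.

\subsection{Hilbert schemes}
\begin{definition}
An algebra is \emph{cleavable} if it belongs to a family whose general member is not local, and \emph{smoothable} if it belongs to a family whose general member is reduced.
\end{definition}

\begin{lemma}\label{formal}
\begin{enumerate}
\item A point of $\Hilb_d(\Aff^N)$ is cleavable if and only if it lies on a non-elementary component, and smoothable if and only if it lies on the smoothable component. Both properties are closed in families.
\item A general point of any component is a product of uncleavable local algebras.
\end{enumerate}
\end{lemma}
\begin{proof}
Any $N$ generators of one member of a family lift to generators of the nearby members. So a neighbourhood in the base maps to $\Hilb_d(\Aff^N)$, and its image lies in a single component. Also, the number of points in the support is lower semicontinuous. These two facts give (1).

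For (2), take a point of the component that lies on no other component and has the largest number of support points. If one of its local factors were cleavable, deforming that factor alone would increase this number within the component.
\end{proof}

Thus, to prove that an algebra is cleavable, we may replace it by the general member of any family containing it. We need one classification result.

\begin{theorem}[\cite{DJNT}]\label{three}
For $d\le 11$, the only component of $\Hilb_d(\Aff^3)$ is the smoothable one.
\end{theorem}

\section{Degeneration methods}\label{s:methods}

\subsection{Rank one perturbation}
\begin{lemma}\label{ray}
Let $(\cA,\nn)$ be a local algebra with $\nn=(x)+\fa$ for an element $x$ and an ideal $\fa$. If $u\fa=0$ for some $u\in\nn\setminus\fa$, then $\cA$ is cleavable.
\end{lemma}
\begin{proof}
Let $X$ and $Y_1,\dots,Y_m$ be the multiplications by $x$ and by generators of $\fa$. Choose a linear form $\lambda$ on $\cA$ with $\lambda(\fa)=0$ and $\lambda(u)=1$, and put $P(a)=\lambda(a)u$. Then $PY_i=Y_iP=0$, so the operators $X+tP,Y_1,\dots,Y_m$ commute. For $t$ in a neighbourhood of $0$ they have $1$ as a cyclic vector, and so define a family of algebras containing $\cA$.

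The operator $X+tP$ has trace $t$, and it is singular because its image lies in $\nn$. For $t\ne0$ it therefore has two distinct eigenvalues, and the algebra is not local.
\end{proof}

\begin{corollary}\label{raydual}
Let $M$ be the inverse system of $\cA$. Suppose that $\ell\in S_1$, $u\in(\alpha_1,\dots,\alpha_n)$ and $j\ge1$ satisfy
\[
\ell^j\in M,\qquad u\hook\ell^j\ne0,\qquad u\hook M\subset\KK[\ell].
\]
Then $\cA$ is cleavable.
\end{corollary}
\begin{proof}
Let $\fa$ be generated by the hyperplane of $R_1$ that kills $\ell$. Then $\fa$ kills $\KK[\ell]$. So the third condition gives $u\fa=0$ in $\cA$, and the first two give $u\notin\fa$.
\end{proof}

\subsection{Colliding points}
\begin{lemma}\label{collide}
Let $d=1+n+r$. Let $p_1,\dots,p_d$ be nonzero vectors spanning a space $V$ of dimension $n+1$, and let $a_1,\dots,a_d\in\KK^r$ satisfy $\sum a_i\otimes p_i=0$. Let $\mathcal Q$ be the space of quadratic forms on $V$ that vanish at all the $p_i$. Suppose that the only linear map $Q\colon\KK^r\to\mathcal Q$ with $Q(a_i)$ singular at $p_i$ for every $i$ is zero. Then all local algebras with Hilbert function $(1,n,r)$ are smoothable.
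\end{lemma}
\begin{proof}
Choosing coordinates, and rescaling $p_i$ and $a_i$ inversely to each other, we may write $p_i=(1,v_i)$ with $v_i\in\KK^n$. Consider
\[
\Phi\colon(\KK^r\times\KK^n)^d\to\Hom_\KK(R_{\le2},\KK^r),\qquad
(b_i,w_i)_i\mapsto\Bigl(f\mapsto\sum_i f(w_i)\,b_i\Bigr).
\]
A linear form on the target is given by a linear map $Q\colon\KK^r\to R_{\le2}$, and it pulls back to $\sum_i Q(b_i)(w_i)$. This function is critical at $(a_i,v_i)_i$ exactly when the image of $Q$ vanishes at every $v_i$ and each $Q(a_i)$ is singular at $v_i$. After homogenization, the hypothesis says that this forces $Q=0$. So $\Phi$ is smooth, and hence open, near $(a_i,v_i)_i$.

The value of $\Phi$ at this point vanishes on $R_{\le1}$, because $\sum a_i\otimes p_i=0$. Hence a general map $T\colon R_{\le2}\to\KK^r$ vanishing on $R_{\le1}$ equals $\Phi((b_i,w_i)_i)$ for some points $w_i$ that lie on no affine hyperplane.

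The limit of the sets $\{tw_1,\dots,tw_d\}$ as $t\to0$ is defined by the ideal $J$ of top degree forms of the polynomials vanishing at all the $w_i$. Its colength is at most $d$. We have $J_1=0$, and $J_2$ lies in $R_2\cap\ker T$, which has codimension $r$ in $R_2$. Since $d=1+n+r$, it follows that $J=(R_2\cap\ker T)\oplus R_{\ge3}$. This is the ideal of a general algebra with Hilbert function $(1,n,r)$.
\end{proof}

\section{Components of Hilbert schemes}\label{s:comp}
In the first three subsections $(\cA,\nn)$ is a local algebra with $n\ge4$ and $d\le10$, and $M$ is its inverse system. Hence
\begin{equation}\label{five}
\dim\nn^2=\dim M/S_{\le1}\le5,\quad\text{with equality only if } n=4.
\end{equation}

\subsection{Local algebras with $\nn^3=0$}
The Hilbert function is $(1,n,r)$, and $M=S_{\le1}\oplus U$ for an arbitrary $U\in\Gr(r,S_2)$. If $r\ge 4$, then $(n,r)$ is $(4,4)$, $(5,4)$ or $(4,5)$.

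\begin{proposition}\label{small}
If $r\le2$, then $\cA$ is cleavable.
\end{proposition}
\begin{proof}
In suitable coordinates a general $U$ consists of diagonal quadrics. Apply Corollary~\ref{raydual} with $u=\alpha_1$, $\ell=x_1$ and $j=1$.
\end{proof}

\begin{proposition}\label{graph}
All local algebras with $H=(1,5,4)$ or $H=(1,4,4)$ are smoothable.
\end{proposition}
\begin{proof}
A \emph{flow} on the complete graph $K_5$ is a function $z$ on oriented edges with $z(ji)=-z(ij)$ and $\sum_j z(ij)=0$ for every vertex $i$. A \emph{biflow} is a function of two oriented edges that is a flow in each argument. For $n=5$, let $L$ be the space of all flows. For $n=4$, delete one edge and let $L$ be the space of flows vanishing on it. In both cases $\dim L=n+1$ and there are $d$ edges.

We apply Lemma~\ref{collide} to $V=L^*$. For an edge $ij$, let $p_{ij}$ be evaluation at $ij$, and let $a_{ij}=\varepsilon_i-\varepsilon_j$ in the $4$-dimensional space of vectors of $\KK^5$ with sum zero. The relation $\sum_{i<j}a_{ij}\otimes p_{ij}=0$ is the flow condition. Evaluating polar forms at the pairs $(p_e,p_f)$ identifies the elements of $\mathcal Q$ with symmetric biflows $q$ satisfying $q(e,e)=0$ for all $e$ (and vanishing on the deleted edge if $n=4$). Such a $q$ is singular at $p_e$ exactly when $q(e,\cdot)=0$.

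Let $Q$ be a map as in the lemma, and put $q_i=Q(\varepsilon_i-\varepsilon_1)$. Then $q_i(ij,\cdot)=q_j(ij,\cdot)$ for all $i\ne j$; on a deleted edge both sides vanish. We must show that the $q_i$ are all equal. Define
\[
c(ij,f)=q_i(ij,f)=q_j(ij,f).
\]
This is a biflow, since $\sum_jc(ij,f)=\sum_jq_i(ij,f)=0$.

We claim that $c$ is symmetric. The biflow $s(e,f)=c(e,f)-c(f,e)$ vanishes when $e$ and $f$ share a vertex $i$, because $q_i$ is symmetric. So if $i,j,k,l,m$ are the five vertices, then $s(ij,\cdot)$ is a flow on the triangle $klm$. This means that $s(ij,kl)$ is alternating in $k,l,m$. In the same way it is alternating in $i,j,m$, and hence in all five indices. Exchanging $ij$ with $kl$ is an even permutation, so $s(ij,kl)=s(kl,ij)$. But $s$ is skew, so $s=0$. (This is the known description of the $2$-cycles of $K_5$; cf.\ \cite{HNT}.)

Now $q_i-c$ is a symmetric biflow with zero diagonal, supported on the graph $K_4$ obtained by removing the vertex $i$. It is thus a quadratic form on the dual of the $3$-dimensional space of flows on $K_4$, and it vanishes at the six edge evaluations. The edges of an oriented triangle give a basis $e_1,e_2,e_3$ of that dual space, and the other three edges give the differences $e_k-e_l$. A quadratic form vanishing at these six vectors is zero. Hence $q_i=c$ for all $i$, and $Q=0$.
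\end{proof}

\begin{proposition}\label{segre}
All local algebras with $H=(1,4,5)$ are smoothable.
\end{proposition}
\begin{proof}
Let $V=\{y\in\KK^6:\sum y_k=0\}$. Let $p_1,\dots,p_{10}$ be the vectors of $V$ with all coordinates $\pm1$, one from each opposite pair; these are the nodes of the Segre cubic. They span $V$, and their five independent linear relations give vectors $a_i$ spanning $\KK^5$ with $\sum a_i\otimes p_i=0$.

The Gram matrix of the tensors $p_i\otimes p_i$ has entries $36$ on the diagonal and $4$ elsewhere. It is invertible, so these tensors are independent and $\dim\mathcal Q=15-10=5$. For $v\in V$, the form $q_v=\sum v_ky_k^2$ lies in $\mathcal Q$. It is singular at $p_i$ on $V$ exactly when the coordinatewise product of $v$ and $p_i$ is constant, that is, when $v\in\KK p_i$. In particular $v\mapsto q_v$ is injective, and it identifies $V$ with $\mathcal Q$.

A map $Q$ as in Lemma~\ref{collide} is therefore a linear map $\KK^5\to V$ with $Q(a_i)=c_ip_i$ for some scalars $c_i$. Applying it to $\sum a_i\otimes p_i=0$ gives $\sum c_i\,p_i\otimes p_i=0$. So all the $c_i$ vanish, and $Q=0$.
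\end{proof}

\subsection{Local algebras with $\nn^4=0$}
We begin with a lemma on pencils of cubics; compare \cite[Section~2.1]{GKS}.

\begin{lemma}\label{pencils}
Let $W\subset S_3$ have dimension $1$ or $2$. Suppose that $\dim\partial W\le3$ and that every element of $W$ depends on at most two variables. Then $W$ belongs to an irreducible family of subspaces, with $\dim\partial W$ constant, whose general member satisfies
\begin{equation}\label{cubes}
W\subset\langle\ell_1^3,\dots,\ell_k^3\rangle,\qquad\ell_1^2\in\partial W
\end{equation}
for some $k\le3$ pairwise independent linear forms $\ell_i$.
\end{lemma}
\begin{proof}
For independent linear forms $x,y$, put $C_t(x,y)=3x^2y+3txy^2+t^2y^3$. Then
\[
t\,C_t(x,y)=(x+ty)^3-x^3,\qquad\partial C_t(x,y)=\langle x^2,\,2xy+ty^2\rangle.
\]
A cubic $F$ with two essential variables is a sum of two cubes or has a double factor. In either case $F=C_t(x,y)$, where $x$ can be taken proportional to any given linear form whose square lies in $\partial F$. If $\dim W=1$, then $W=\langle x^3\rangle$ or $W=\langle C_t(x,y)\rangle$, and we vary $t$. If $\dim W=2$, choose a basis $F=C_t(x,y)$, $G$ of $W$ that contains no cube.

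If $\partial G=\partial F$, then $W=\langle x^3,C_t(x,y)\rangle$, since this is the space of all cubics with derivatives in $\partial F$. We vary $t$.

If $\partial G\ne\partial F$ and $G\in\KK[x,y]$, then $\partial W=\KK[x,y]_2$. This is an open condition on pencils of binary cubics, and we vary $W$ among them. A general line in $\PP^3$ lies in a plane spanned by three points of the twisted cubic, which gives \eqref{cubes}.

If $G\notin\KK[x,y]$, then the spaces of essential variables of $F$ and $G$ meet in at most a line. Since $\dim\partial W\le3$, the intersection $\partial F\cap\partial G$ is nonzero, so it is spanned by a square. We may take this square to be $x^2$. Then $W=\langle C_t(x,y),C_{t'}(x,z)\rangle$ with $x,y,z$ independent, and we vary $t$ and $t'$.
\end{proof}

\begin{proposition}\label{cubic}
If $\nn^4=0$ and $\nn^3\ne0$, then $\cA$ is cleavable.
\end{proposition}
\begin{proof}
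Let $W$ be the space of cubic parts of the elements of $M$, and let $U=M\cap S_2$. Then $\partial W\subset U$, and $\dim U+\dim W\le5$ by \eqref{five}. By Lemma~\ref{reduction}, $\dim W\le2$.

\medskip
\textbf{Case 1. Every element of $W$ depends on at most two variables.}
To give $M$ is to give $W$, a subspace $U\supset\partial W$, and an arbitrary linear map $W\to S_2/U$ recording the quadratic parts. Over the family of Lemma~\ref{pencils}, these data form a vector bundle over a Grassmann bundle, which is irreducible. So we may assume \eqref{cubes}. Choose a quadric $u\in R_2$ that kills $\ell_i^2$ for $2\le i\le k$ but does not kill $\ell_1^2$. Then $u\hook M\subset\langle1,\ell_1\rangle$ and $\ell_1^2\in M$, so Corollary~\ref{raydual} applies with $j=2$.

\medskip
\textbf{Case 2. Some $F\in W$ has exactly three essential variables $x_1,x_2,x_3$.}
For some quadric $q$, the module $M$ contains
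\[
M_0=S_{\le1}+\partial F+\langle F+q\rangle .
\]
If $M=M_0$, we vary $q$ so that $\alpha_4^2\hook q\ne0$. Corollary~\ref{raydual} then applies with $u=\alpha_4$, $\ell=\alpha_4\hook q$ and $j=1$.

Otherwise, \eqref{five} gives $n=4$ and $M=M_0+\langle G+q'\rangle$ with $G\in S_3$ and $q'\in S_2$. If $\dim W=1$ we take $G=0$, and if $\dim W=2$ then $U=\partial F$. In both cases $\partial G\subset\partial F$, so $G$ does not involve $x_4$.

We may take $q$ and $q'$ general. Put $a=\alpha_4^2\hook q$ and $b=\alpha_4^2\hook q'$. Then $b\ne0$, and $F-\frac abG$ still has three essential variables. Subtracting $\frac ab(G+q')$ from $F+q$, we may assume that $a=0$. Now $\alpha_4\hook q$ lies in $\langle x_1,x_2,x_3\rangle=R_2\hook F$, so there is $w\in R_2$ with $w\hook F=-\alpha_4\hook q$. Put
\[
u=\alpha_4+w,\qquad\ell=\alpha_4\hook q'+w\hook G.
\]
Then $u\hook M_0\subset\KK$, $u\hook(G+q')\in\ell+\KK$ and $u\hook\ell=b\ne0$. Corollary~\ref{raydual} applies with $j=1$.

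\medskip
\textbf{Case 3. Some $F\in W$ has at least four essential variables.}
Then $H=(1,4,4,1)$, and $M$ is generated by $F+q$ for a quadric $q$. This Gorenstein case is well known \cite{CJN}, and we include the short argument.

First we remove $q$, as in \cite{ER}. Let $\varphi$ be the linear form on $\cA$ given by $F+q$. Since $R_2\hook F=S_1$, there are $w_i\in R_2$ with $\varphi(w_i\alpha_j)=-\frac12\varphi(\alpha_i\alpha_j)$ for all $i,j$. Then $\varphi$ vanishes on all products of two of the new generators $\alpha_i+w_i$. With these generators, $M=R\hook F$.

We may now take $F$ general. By Sylvester's pentahedral theorem \cite[Section~9.4]{Do}, $F=\ell_1^3+\dots+\ell_5^3$ with any four of the $\ell_i$ independent. So there is a relation $\sum c_i\ell_i=0$ with all $c_i\ne0$. Regard $R$ as the ring of functions on $S_1$. The coordinate ring $B$ of the union of the five lines $\KK\ell_i$ has Hilbert function $(1,4,5,5,\dots)$. Choose $g\in R_2$ with $g(\ell_i)=c_i$ for all $i$. Then $g\hook F=6\sum c_i\ell_i=0$, so $B/(g)$ surjects onto $\cA$. As $g$ is a nonzerodivisor on $B$, the quotient $B/(g)$ has Hilbert function $(1,4,4,1)$, and therefore equals $\cA$. The flat family $B/(g-t)$ deforms it to ten distinct points.
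\end{proof}

\subsection{Local algebras with $\nn^4\ne0$}
\begin{proposition}\label{quartic}
If $\nn^4\ne0$, then $\cA$ is cleavable.
\end{proposition}
\begin{proof}
It suffices to find an element $\xi$ and an ideal $\fa$ such that
\begin{equation}\label{goal}
\nn=(\xi)+\fa,\qquad\xi^2\fa=0,\qquad\xi^4\ne0.
\end{equation}
Indeed, then $\xi^2\notin\fa$, and Lemma~\ref{ray} applies with $u=\xi^2$. Let $x\in\nn$ be general, so that $x^4\notin\nn^5$.

\medskip
\textbf{Case 1. $H(3)=1$.}
Then $\nn^3=(x^3)$. Complete $x$ to generators $x,y_2,\dots,y_n$ of $\nn$, and write $x^2y_i=x^3a_i$ with $a_i\in\cA$. Then \eqref{goal} holds for $\xi=x$ and the ideal $\fa$ generated by the $y_i-xa_i$.

\medskip
\textbf{Case 2. $H(3)\ge2$.}
By \eqref{five} and Lemma~\ref{reduction}, $H=(1,4,2,2,1)$ and $\nn^2=x\nn=(x^2,xy)$ for some $y\in\nn$. Complete $x,y$ to generators $x,y,z_1,z_2$. Subtracting elements of $(x,y)$ from the $z_i$, we may assume that $xz_i=0$. Then $z_i\nn^2=0$, and $\nn^2$ is generated by $x^2$ and $xy$ as a $\KK[x]$-module. So $x$ and $y$ satisfy an equation
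\[
f(x,y)=y^2-axy-bx^2+(\text{terms of degree at least }3)=0,\qquad a,b\in\KK.
\]

Suppose that $a^2+4b\ne0$. Then $f$ defines a node, so $f=\xi\eta$ for two power series in $x,y$ with independent linear parts. In $\cA$ we get $\nn=(\xi,\eta,z_1,z_2)$, $\xi\eta=0$ and $\nn^4=(\xi^4,\eta^4)$. By symmetry we may assume $\xi^4\ne0$, and \eqref{goal} holds with $\fa=(\eta,z_1,z_2)$.

It remains to show that $a$ can be varied. The subalgebra generated by $x$ is $\KK[x]/(x^5)$, which is self-injective. So it has a complement $C$ in the $\KK[x]$-module $\cA$. We have $C\subset\nn$, because $x^4$ times a unit is a nonzero scalar multiple of $x^4$. Subtracting a polynomial in $x$ from $y$, we may assume from the start that $y\in C$.

Let $P$ be the projection onto $C$, and let $X,Y,Z_i$ be the multiplications by $x,y,z_i$. Since $PX=XP$ and $XZ_i=0$, the operators
\[
X,\quad Y+tXP,\quad Z_1,\quad Z_2
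\]
commute. They send $1$ to $x,y,z_1,z_2$, which generate $\nn$ over $\KK[x]$. So $1$ is a cyclic vector, and we obtain a family of algebra structures on the space $\cA$. The projection $P$ preserves $\nn^j=x^{j-1}\nn$, so all four operators map $\nn^j$ into $\nn^{j+1}$. Multiplication by $x$ is unchanged, and hence so are the powers of the maximal ideal. The square of $y$ becomes $y^2+txy$, so $a$ is replaced by $a+t$. The previous argument therefore applies to the general member of the family.
\end{proof}

\subsection{Components of $\Hilb_d(\Aff^N)$ for $d\le10$}\label{ss:main}
Theorem~\ref{three} and Propositions \ref{small}, \ref{graph}, \ref{segre}, \ref{cubic} and \ref{quartic} together give the following.

\begin{corollary}\label{list}
An uncleavable algebra of degree at most $10$ is either $\KK$ or has Hilbert function $(1,n,3)$ with $n\in\{4,5,6\}$.
\end{corollary}

The converse for general algebras goes back to \cite{IE,Sh}. Corollary~\ref{list} allows a quick proof.

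\begin{proposition}\label{exist}
For $n\in\{4,5,6\}$, a general local algebra with Hilbert function $(1,n,3)$ is uncleavable.
\end{proposition}
\begin{proof}
For an algebra $\cA$ with dual module $M=\Hom_\KK(\cA,\KK)$, let $\sigma(\cA)=\dim_\KK\Sym^2_{\cA}M$. This number is additive on products. It is upper semicontinuous in families, being the fibre dimension of a coherent sheaf. We have $\sigma(\KK)=1$. If $\cA$ is local of socle dimension at least $3$, then $M$ surjects onto $\KK^3$, so $\sigma(\cA)\ge6$.

Let $\cA$ be general with Hilbert function $(1,n,3)$. Then $M$ is generated by quadrics $q_1,q_2,q_3$ with Hessian matrices $\mathrm{Id},B,C$, where $B$ is diagonal with distinct entries $b_i$ and $C$ is a general symmetric matrix. The module $\Sym^2_\cA M$ is the quotient of $\Sym^2_\KK M$ by the relations $(\alpha\hook f)\cdot g=f\cdot(\alpha\hook g)$ for $\alpha\in R_1$. It is graded by total degree, and generated by its $6$-dimensional part of degree $4$.

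The part of degree $3$ is spanned by the $q_i\cdot v$ with $v\in S_1=\KK^n$, subject to
\[
q_2\cdot v=q_1\cdot Bv,\qquad q_3\cdot v=q_1\cdot Cv,\qquad q_2\cdot Cv=q_3\cdot Bv.
\]
So it is the cokernel of $BC-CB=\bigl((b_i-b_j)C_{ij}\bigr)$, a general skew matrix. The part of degree $2$ is spanned by the $1\cdot q_j$. For $i\ne j$, choose $w\in R_2$ with $w\hook q_i=1$ and $w\hook q_j=0$; then $1\cdot q_j=q_i\cdot(w\hook q_j)=0$. Hence all parts of degree at most $2$ vanish. So $\sigma(\cA)=6$ for $n=4,6$, and $\sigma(\cA)=7$ for $n=5$.

Suppose that the irreducible locus $\cL\subset\Hilb_{n+4}(\Aff^n)$ of local algebras with Hilbert function $(1,n,3)$ lies in a non-elementary component. A general point $\cB$ of that component has $\sigma(\cB)\le\sigma(\cA)\le7<n+4$, so it is not reduced. By Lemma~\ref{formal}, it is a product of at least two algebras from Corollary~\ref{list}. Hence $\sigma(\cB)\ge6+1$. This forces $n=5$, and $\cB$ is the product of $\KK$ and an algebra with Hilbert function $(1,4,3)$.

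Such a subscheme of $\Aff^5$ is determined by its two support points and by the inverse system of its nonreduced part. The latter is given by a hyperplane $T\subset S_1$, a $3$-dimensional subspace $U\subset\Sym^2T$ and a linear map $U\to S_1/T$. So the component has dimension at most $10+4+21+3=38$. But $\dim\cL=5+\dim\Gr(3,15)=41$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
A general point of an elementary component is uncleavable. By Corollary~\ref{list}, there is no such component for $2\le d\le7$.

Let $d\in\{8,9,10\}$, and let $\cL\subset\Hilb_d(\Aff^N)$ be the locus of local algebras with Hilbert function $(1,d-4,3)$. It is nonempty exactly when $N\ge d-4$. A point of $\cL$ is given by a net of quadrics in $d-4$ variables together with $N$ generators of the corresponding algebra. These data form an open subset of a vector bundle over a Grassmannian, so $\cL$ is irreducible when it is nonempty. By Corollary~\ref{list}, every elementary component lies in $\overline{\cL}$, and therefore equals it. Conversely, if $N\ge d-4$, then $\cL$ contains an uncleavable point by Proposition~\ref{exist}. Any component through that point is elementary, by Lemma~\ref{formal}.

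Finally, let $\cA$ be local, of degree at most $10$ and socle dimension at most $2$. Its dual module is generated by two elements, and this is an open condition on the Hilbert scheme. So at a general point of any component through $\cA$, all local factors have socle dimension at most $2$. These factors are uncleavable by Lemma~\ref{formal}. An algebra with Hilbert function $(1,n,3)$ has socle dimension at least $3$, so by Corollary~\ref{list} every factor is $\KK$. The component is therefore the smoothable one.
\end{proof}

{\small
\begin{thebibliography}{DJOSS26}

\bibitem[CEVV09]{CEVV} D.~A. Cartwright, D.~Erman, M.~Velasco and B.~Viray. Hilbert schemes of 8 points. \emph{Algebra Number Theory} 3 (2009), 763--795.

\bibitem[CJN15]{CJN} G.~Casnati, J.~Jelisiejew and R.~Notari. Irreducibility of the Gorenstein loci of Hilbert schemes via ray families. \emph{Algebra Number Theory} 9 (2015), 1525--1570.

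\bibitem[DJNT17]{DJNT} T.~Douvropoulos, J.~Jelisiejew, B.~I.~U. N{\o}dland and Z.~Teitler. The Hilbert scheme of 11 points in $\Aff^3$ is irreducible. In \emph{Combinatorial Algebraic Geometry}, Fields Inst. Commun. 80 (2017), 321--352. Numbering as in arXiv:1701.03089.

\bibitem[DJOSS26]{DJOSS} M.~Dole\v{z}\'alek, J.~Jagie{\l}{\l}a, P.~Oszer, T.~Seynnaeve and C.~Stastny. Geometric and homological interpretations of tensor flattenings. arXiv:2610.17875, 2026.

\bibitem[Dol12]{Do} I.~V. Dolgachev. \emph{Classical Algebraic Geometry: A Modern View}. Cambridge University Press, 2012.

\bibitem[ER12]{ER} J.~Elias and M.~E. Rossi. Isomorphism classes of short Gorenstein local rings via Macaulay's inverse system. \emph{Trans. Amer. Math. Soc.} 364 (2012), 4589--4604.

\bibitem[EV10]{EV} D.~Erman and M.~Velasco. A syzygetic approach to the smoothability of zero-dimensional schemes. \emph{Adv. Math.} 224 (2010), 1143--1166.

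\bibitem[GK\v{S}25]{GKS} M.~Ga{\l}\k{a}zka, H.~Keneshlou and K.~\v{S}ivic. Components of Hilbert schemes of low degree and smoothable algebras. arXiv:2512.09428, 2025.

\bibitem[HNT17]{HNT} H.~van der Holst, S.~Norine and R.~Thomas. On $2$-cycles of graphs. arXiv:1711.04232, 2017.

\bibitem[IE78]{IE} A.~Iarrobino and J.~Emsalem. Some zero-dimensional generic singularities; finite algebras having small tangent space. \emph{Compositio Math.} 36 (1978), 145--188.

\bibitem[IK99]{IK} A.~Iarrobino and V.~Kanev. \emph{Power Sums, Gorenstein Algebras, and Determinantal Loci}. Lecture Notes in Math. 1721, Springer, 1999.

\bibitem[JRS24]{JRS} J.~Jelisiejew, R.~Ramkumar and A.~Sammartano. The Hilbert scheme of points on a threefold: broken Gorenstein structures and linkage. arXiv:2409.17009, 2024.

\bibitem[Sha90]{Sh} I.~R. Shafarevich. Deformations of commutative algebras of class 2. \emph{Algebra i Analiz} 2 (1990), no.~6, 178--196.

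\bibitem[Zha26]{Zh} C.~Zhao. The one-step Shafarevich gap in embedding dimension five. arXiv:2606.22368, 2026.

\end{thebibliography}}
\end{document}
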